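\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title{A topological approach to Hamilton-Jacobi equations with sign-changing discount: bifurcation without convexity}
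\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the viscosity solutions of
\[
h(x,d_xu)+\lambda(x)u=c
\]
on a closed manifold, where $\lambda$ takes both signs. For convex $h$, it is known that solutions exist exactly when $c$ is at least a critical value, and that there are at least two above this value. We prove this with no convexity, for continuous $h$ under an optimal growth condition, and we show that two solutions for each supercritical $c$ lie on one connected branch which folds at the critical value. The result extends to Hamiltonians that are nonlinear and merely continuous in $u$. Moreover, if $0$ is a regular value of $\lambda$ and $\{\lambda<0\}$ has $k$ components, then a strong discount produces at least $2^k$ solutions. This number is attained.
\end{abstract}

\section{Introduction}

Let $M$ be a closed, connected, smooth Riemannian manifold and let $H:T^*M\times\R\to\R$ be continuous. We ask for which constants $c$ the Hamilton-Jacobi equation
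\begin{equation}\label{HJ}\tag{HJ$_c$}
H(x,d_xu,u)=c,\quad x\in M,
\end{equation}
has a viscosity solution, and how many it has. Two cases are classical for $H$ coercive in $p$. If $H$ increases in $u$ at a uniform rate, every $c$ gives exactly one solution \cite{CL,I}. If $H$ does not depend on $u$, exactly one $c$ is admissible \cite{LPV}. Neither result needs convexity in $p$.

\medskip
Without monotonicity in $u$, the picture is different. Jin, Yan and Zhao \cite{JYZ} considered
\begin{equation}\label{model}
H(x,p,u)=h(x,p)+\lambda(x)u,
\end{equation}
where $h$ and $\lambda$ are $C^3$, $h$ is superlinear with positive definite Hessian in $p$, and $\lambda$ changes sign. They found a finite critical value such that \eqref{HJ} has no solution below it, at least one solution at it, and at least two above it. They also bounded the solutions in $W^{1,\infty}$. Ni and Wang \cite{NW} extended this theorem to continuous $\lambda$ and continuous, convex, coercive $h$, and constructed maximal and minimal solutions. Theirs is the most general version known to us. Later work on \eqref{model} concerns the stability of solutions \cite{JYZ26} and the vanishing discount limit \cite{DNYZ,NYZ}. For Tonelli Hamiltonians that are Lipschitz in $u$, Wang and Yan \cite{WY} showed that the admissible constants form an interval.

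In \cite{JYZ,NW} the second solution is obtained by running the backward solution semigroup from a fixed point of the forward one. This uses convexity in an essential way, since otherwise such a fixed point need not be a subsolution. For nonconvex $H$, superlinear in $p$ and uniformly Lipschitz in $u$, Jing, Mitake and Tran \cite{JMT} proved on the torus that \eqref{HJ} is solvable for \emph{some} $c$.

\medskip
This paper has two aims. The first is to remove convexity from the theorem of \cite{JYZ,NW} and to find the growth in $p$ that it really requires. The second is to show that the number of solutions can grow exponentially with the number of regions in which $\lambda$ is negative. Write $|\cdot|_x$ for the norm on $T^*_xM$. For the Hamiltonian \eqref{model} we assume that $h$ and $\lambda$ are continuous and satisfy:
\begin{enumerate}
\item[(A1)] (Growth) there are $e_0\ge0$ and an increasing homeomorphism $\theta$ of $[0,\infty)$ such that
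\[
h(x,p)\ge\theta(|p|_x)-e_0,\qquad \int_1^\infty\frac{\theta(r)}{r^2}\,dr=\infty;
\]
\item[(A2)] (Sign change) $\min\lambda<0<\max\lambda$.
\end{enumerate}
A convex coercive $h$ satisfies (A1) with a linear $\theta$, and so does any superlinear $h$. Sublinear growth such as $\theta(r)=r/\log(e+r)$ is also allowed. Our first theorem holds for every continuous $H$ with the following two properties, which follow from (A1)-(A2) in the case \eqref{model} (Lemma \ref{AG}):
\begin{enumerate}
\item[(G1)] (Osgood condition) for each $c\in\R$ there is a continuous $\rho_c:\R\to(0,\infty)$ such that $\Phi_c(t):=\int_0^t ds/\rho_c(s)$ maps $\R$ onto $\R$, and
\[
H(x,p,u)\le c\quad\Longrightarrow\quad |p|_x\le\rho_c(u);
\]
\item[(G2)] (Fluctuation) there are $x_1,x_2\in M$ such that
\[
\lim_{u\to+\infty}\min_pH(x_1,p,u)=\lim_{u\to-\infty}\min_pH(x_2,p,u)=+\infty.
\]
\end{enumerate}

\begin{theorem}\label{main}
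Let $H$ be continuous and satisfy (G1)-(G2). In particular, $H$ may be given by \eqref{model} with (A1)-(A2). Then:
\begin{enumerate}[(1)]
\item There is $c_0\in\R$ such that \eqref{HJ} has a solution if and only if $c\ge c_0$. For these $c$ it has a maximal solution $u_c$, and for $c>c_0$ it has at least two solutions.
\item For each $c\ge c_0$, the subsolutions of \eqref{HJ} form a bounded subset of $W^{1,\infty}(M)$.
\item There is a closed connected set $\cC\subset\R\times C(M)$ of pairs $(c,u)$ solving \eqref{HJ} which meets $\{c=c_0\}$ and which contains, for every $c>c_0$, two pairs $(c,u^-)$ and $(c,u^+)$ with
\[
\min_M(u^--u_{c_0})<0<\min_M(u^+-u_{c_0}).
\]
\end{enumerate}
\end{theorem}

For the second theorem we introduce a parameter $\mu>0$ measuring the strength of the discount:
\begin{equation}\label{HJmu}
h(x,d_xu)+\mu\lambda(x)u=c,\quad x\in M.
\end{equation}
Let $c_0(\mu)$ be the critical value of \eqref{HJmu}, and let $v_\mu$ be the maximal solution for $c=c_0(\mu)$.

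\begin{theorem}\label{many}
Assume (A1)-(A2), and let $\lambda\in C^1(M)$ have $0$ as a regular value. Let $D_1,\dots,D_k$ be the connected components of $\{\lambda<0\}$. For any $0<\alpha\le\beta$ there is $\mu_0>0$ such that, if
\[
\mu\ge\mu_0\quad\text{and}\quad \alpha\le c-c_0(\mu)\le\beta,
\]
then \eqref{HJmu} has at least $2^k$ solutions. More precisely, for every $I\subset\{1,\dots,k\}$ there is a solution $u_I$ such that
\[
I=\{i:\ u_I<v_\mu\text{ at some point of }D_i\}.
\]
\end{theorem}

To our knowledge, Theorem \ref{main}(3) and Theorem \ref{many} are new even for Tonelli Hamiltonians. The two theorems are sharp in the following sense. On every $M$, and for every $\theta$ for which the integral in (A1) converges, Theorem \ref{main}(1) fails for $h=\theta(|p|_x)$ and a suitable smooth $\lambda$ (Proposition \ref{sharp}). In Theorem \ref{many}, the number $2^k$ cannot be increased and the largeness of $\mu$ cannot be dropped (Theorem \ref{exact}).

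\medskip
The proof of Theorem \ref{main} treats $c$ as an unknown and $\min u$ as the parameter. This gives a connected family of solutions along which $\min u$ runs through $\R$. The family must touch any given subsolution, and at a contact point the two values of $c$ can be compared. The fixed point map that we continue is the one used in \cite{JMT}. The topological ideas come from second order equations. There, the alternative of zero, one or two solutions goes back to Ambrosetti and Prodi \cite{AP}; see \cite{AH} for the degree method and \cite{PS} for uniformly elliptic Bellman operators. Connected sets of solutions were used together with unordered sub- and supersolutions by Amann, Ambrosetti and Mancini \cite{AAM}. The count of degrees by inclusion and exclusion in Theorem \ref{many} follows the scheme of Feltrin and Zanolin \cite{FZ} for ordinary differential equations with an indefinite weight.

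\medskip
Throughout, solutions, subsolutions and supersolutions are continuous and are meant in the viscosity sense. Section 2 proves the two theorems. Section 3 studies a family of examples which shows their sharpness.

\section{Proof of the main results}

We first bound the subsolutions and define the critical value. Next we write \eqref{HJ} as a fixed point problem for a compact operator. Sections 2.3 and 2.4 apply degree theory to this operator and prove Theorems \ref{main} and \ref{many}, respectively. The space $C(M)$ carries the supremum norm $\|\cdot\|_\infty$.

\subsection{Critical value and subsolutions}

Call a continuous $G:T^*M\times\R\to\R$ \emph{coercive} if $G(x,p,u)\to+\infty$ as $|p|_x\to\infty$, uniformly for $x\in M$ and bounded $u$. Condition (G1) implies that $H$ is coercive. We abbreviate the equation $G(x,d_xu,u)=0$ to $G=0$. We use three standard facts, none of which needs convexity or monotonicity; see \cite{B,I}.
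\begin{enumerate}
\item[(V1)] Subsolutions and supersolutions are stable under uniform convergence of the functions and locally uniform convergence of the Hamiltonians.
\item[(V2)] A subsolution of $|d_xu|_x=R$ in an open set varies by at most $R\ell$ along any path of length $\ell$ in that set. In particular, a subsolution $u$ of a coercive equation $G=0$ is Lipschitz.
\item[(V3)] (Perron's method) If $G$ is coercive and the subsolutions of $G=0$ form a nonempty family that is uniformly bounded above, then their pointwise supremum is a solution.
\end{enumerate}
The supremum in (V3) is continuous, because taking the maximum with one fixed subsolution makes the family equi-Lipschitz. In (V2), approximating any point by points where $u$ is differentiable gives
\begin{equation}\label{pointwise}
\min_pG(x,p,u(x))\le0\quad\text{for every }x\in M.
\end{equation}

\begin{lemma}\label{AG}
For the Hamiltonian \eqref{model}, (A1)-(A2) imply (G1)-(G2).
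\end{lemma}

\begin{proof}
Since $h\ge-e_0$, (G2) holds at any points with $\lambda(x_1)>0>\lambda(x_2)$. The implication in (G1) holds with $\rho_c(u)=\max\{1,\theta^{-1}(|c|+e_0+\|\lambda\|_\infty|u|)\}$. Integrating $r^{-2}$ over $\{(r,s):r\ge1,\ 0\le s\le\theta(r)\}$ in both orders, we get
\begin{equation}\label{fubini}
\int_1^\infty\frac{\theta(r)}{r^2}\,dr=\int_0^\infty\frac{ds}{\max\{1,\theta^{-1}(s)\}}.
\end{equation}
Hence $\Phi_c$ is onto.
\end{proof}

The next lemma is the usual doubling of variables, stated in the form in which we use it.

\begin{lemma}\label{contact}
Let $F$ and $G$ be continuous. Near $x_0\in M$, let $v$ be a Lipschitz subsolution of $F=0$ and let $u$ be a supersolution of $G=0$. If $v-u$ has a local maximum at $x_0$, then there is $p\in T^*_{x_0}M$ with
\[
F(x_0,p,v(x_0))\le0\le G(x_0,p,u(x_0)).
\]
\end{lemma}

\begin{proof}
Work in a small closed coordinate ball about $x_0$, on which $v$ is $L$-Lipschitz and $v-u$ is maximal at $x_0$. Let $(x_\eps,y_\eps)$ maximize
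\[
v(x)-u(y)-\frac{|x-y|^2}{2\eps}-|y-x_0|^2.
\]
Comparison with $(y_\eps,y_\eps)$ shows that $p_\eps:=(x_\eps-y_\eps)/\eps$ satisfies $|p_\eps|\le2L$. Comparison with $(x_0,x_0)$ then gives $|y_\eps-x_0|^2\le2L^2\eps$. So both points tend to $x_0$, and for small $\eps$
\[
F(x_\eps,p_\eps,v(x_\eps))\le0\le G\big(y_\eps,p_\eps-2(y_\eps-x_0),u(y_\eps)\big).
\]
Take for $p$ a limit point of $p_\eps$.
\end{proof}

In particular, if $H$ is coercive, $v$ is a subsolution of (HJ$_{c_1}$) and $u$ is a supersolution of (HJ$_{c_2}$), then
\begin{equation}\label{touch}
\min_M(u-v)=0\quad\Longrightarrow\quad c_2\le c_1.
\end{equation}

\begin{lemma}\label{bounds}
Assume (G1). Every subsolution $u$ of $|d_xu|_x=\rho_c(u)$, and hence every subsolution of \eqref{HJ}, satisfies
\begin{equation}\label{osc}
\Phi_c(\max u)-\Phi_c(\min u)\le\diam M.
\end{equation}
If (G2) also holds, the subsolutions of \eqref{HJ} are bounded in $W^{1,\infty}(M)$ by a constant depending only on $H$ and $c$.
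\end{lemma}

\begin{proof}
The map $\Phi_c$ is an increasing $C^1$ diffeomorphism of $\R$. So $w=\Phi_c\circ u$ is a subsolution of $|d_xw|_x=1$, and (V2) gives \eqref{osc}.

Now let $u$ be a subsolution of \eqref{HJ}. By \eqref{pointwise} and (G2), there is $K=K(H,c)$ such that $u(x_1)\le K$ and $u(x_2)\ge-K$. Then \eqref{osc} gives
\[
\Phi_c(-K)-\diam M\le\Phi_c\circ u\le\Phi_c(K)+\diam M.
\]
This bounds $u$, and the inequality $|d_xu|_x\le\rho_c(u)$ bounds its gradient.
\end{proof}

We define the critical value by
\begin{equation}\label{c0}
c_0:=\inf\{c\in\R:\ \text{\eqref{HJ} has a subsolution}\}.
\end{equation}
The inf-sup formula over smooth functions used in \cite{JYZ,NW} can give a larger number in the nonconvex case; see Remark \ref{infsup}.

\begin{proposition}\label{exist}
Assume (G1)-(G2). Then $c_0$ is finite, and \eqref{HJ} has a solution if and only if $c\ge c_0$. In that case the supremum $u_c$ of all subsolutions is a solution.
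\end{proposition}

\begin{proof}
The zero function shows that $c_0\le\max_xH(x,0,0)$. For $c>c_0$, the set of subsolutions of \eqref{HJ} is nonempty, and it is compact in $C(M)$ by Lemma \ref{bounds} and (V1). These sets are nested, so some $v$ lies in all of them. At a maximum point $x$ of $v$ we have $H(x,0,v(x))\le c$ for all $c>c_0$. Hence $c_0>-\infty$, and $v$ is a subsolution for every $c\ge c_0$. The existence of $u_c$ follows from (V3) and Lemma \ref{bounds}. For $c<c_0$ there is no solution, by \eqref{c0}.
\end{proof}

\subsection{A compact operator and its fixed points}

Let $G$ be coercive and $w\in C(M)$. As in \cite{JMT}, we freeze the last variable and consider
\begin{equation}\label{frozen}
u-w(x)+G(x,d_xu,w(x))=0,\quad x\in M.
\end{equation}
We call a map \emph{compact} if it is continuous and sends bounded sets to relatively compact sets.

\begin{lemma}\label{operator}
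Equation \eqref{frozen} satisfies the comparison principle and has a unique solution $\cR_Gw$. The fixed points of $\cR_G$ are the solutions of $G=0$. If $G_s(x,p,u)$ is jointly continuous, and coercive uniformly for $s\in[0,s_*]$, then $(s,w)\mapsto\cR_{G_s}w$ is a compact map from $[0,s_*]\times C(M)$ to $C(M)$.
\end{lemma}

\begin{proof}
Let $v$ be a subsolution and $u$ a supersolution of \eqref{frozen}. Lemma \ref{contact}, applied at a maximum point of $v-u$, gives $v\le u$. With $N=\max_x|G(x,0,w(x))-w(x)|$, the constants $-N$ and $N$ are a subsolution and a supersolution. So (V3) gives a solution, which is unique and satisfies $\|\cR_Gw\|_\infty\le N$. The statement on fixed points follows from the definition of a viscosity solution.

If $w$ ranges over a bounded set, this bound and (V2) show that the functions $\cR_{G_s}w$ are uniformly bounded and equi-Lipschitz. If $(s_n,w_n)\to(s,w)$, every limit point of $\cR_{G_{s_n}}w_n$ equals $\cR_{G_s}w$, by (V1) and uniqueness.
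\end{proof}

We use the Leray-Schauder degree $\deg(\Id-T,\Omega)$ at the point $0$, with its normalization, additivity, excision and homotopy properties. We also need two classical results. A \emph{continuum} is a compact connected set.

\begin{proposition}[Leray-Schauder continuation \cite{LS,M}]\label{LS}
Let $\Omega$ be a bounded open subset of a Banach space $X$, and let $T:[a_0,a_1]\times\overline\Omega\to X$ be compact. Suppose that $T(a,w)\ne w$ for all $a$ and all $w\in\partial\Omega$, and that $\deg(\Id-T(a_0,\cdot),\Omega)\ne0$. Then $\{(a,w):T(a,w)=w\}$ contains a continuum which meets both $\{a=a_0\}$ and $\{a=a_1\}$.
\end{proposition}

\begin{proposition}[Separation lemma {\cite[Chapter I]{W}}]\label{Why}
Let $E_-$ and $E_+$ be disjoint closed subsets of a compact metric space $K$. If no component of $K$ meets both, then $K$ is the union of two disjoint compact sets $K_-\supset E_-$ and $K_+\supset E_+$.
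\end{proposition}

\subsection{Viscosity solutions via a global branch}

Let $\cS\subset\R\times C(M)$ be the set of pairs $(c,u)$ such that $u$ solves \eqref{HJ}. It is closed by (V1). Put
\[
\pi(c,u):=\min_Mu,\qquad \cS_n:=\cS\cap\{|\pi|\le n\},\quad n=0,1,2,\dots
\]
The next theorem does not use (G2).

\begin{theorem}\label{branch}
Assume (G1). Then $\cS$ has a connected component $\cC$ with $\pi(\cC)=\R$.
\end{theorem}

\begin{proof}
Set
\[
\kappa_n:=\max\{H(x,0,a):x\in M,\ |a|\le n\},\qquad b_n:=\Phi_{\kappa_n}^{-1}\big(\Phi_{\kappa_n}(n)+\diam M\big).
\]
We say that a continuum \emph{crosses} $\cS_n$ if it is contained in $\cS_n$ and $\pi$ maps it onto $[-n,n]$.

\medskip
\emph{Step 1: $\cS_n$ is compact.} Let $(c,u)\in\cS_n$. The supersolution inequality at a minimum point of $u$ gives $c\le\kappa_n$. So $u$ is a subsolution of (HJ$_{\kappa_n}$). By \eqref{osc} we have $-n\le u\le b_n$, and (G1) bounds the Lipschitz constant of $u$ in terms of $n$. The subsolution inequality at a maximum point of $u$ bounds $c$ from below. The Arzel\`a-Ascoli theorem now applies.

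\medskip
\emph{Step 2: for each $n\ge1$, some continuum crosses $\cS_n$.} The map $P(w):=\cR_Hw-\min\cR_Hw$ is compact. Suppose that
\begin{equation}\label{fp}
w=a+tP(w),\qquad |a|\le n,\quad 0\le t\le1.
\end{equation}
Put $y=P(w)$ and $c=a-\min\cR_Hw$. Then $\min y=0$, $\min w=a$ and $\cR_Hw-w=(1-t)y-c$. By \eqref{frozen}, $y$ solves
\begin{equation}\label{eqy}
(1-t)y+H(x,d_xy,w(x))=c.
\end{equation}
At a minimum point $x$ of $y$ we get $c\le H(x,0,a)\le\kappa_n$. Since $(1-t)y\ge0$, (G1) shows that $y$ is a subsolution of $|d_xy|_x=\rho_{\kappa_n}(w(x))$. Since $0\le t\le1$, the function $w=a+ty$ is a subsolution of $|d_xw|_x=\rho_{\kappa_n}(w)$. Therefore $-n\le w\le b_n$, by \eqref{osc}.

Let $\Omega=\{w:\|w\|_\infty<b_n+1\}$, and note that $b_n\ge n$. No solution of \eqref{fp} lies on $\partial\Omega$, so the homotopy in $t$ gives
\[
\deg(\Id-a-P,\Omega)=\deg(\Id-a,\Omega)=1\quad\text{for }|a|\le n.
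\]
By Proposition \ref{LS}, there is a continuum of pairs $(a,w)$ with $w=a+P(w)$ on which $a$ ranges over $[-n,n]$. By \eqref{eqy} with $t=1$, its image under the continuous map $(a,w)\mapsto(a-\min\cR_Hw,\,w)$ crosses $\cS_n$.

\medskip
\emph{Step 3: if $n\ge1$, a continuum $\cK$ that crosses $\cS_{n+1}$ contains one that crosses $\cS_n$.} Otherwise Proposition \ref{Why} splits $\cK\cap\cS_n$ into disjoint compact sets $K_\pm\supset\cK\cap\{\pi=\pm n\}$. The two sets $K_\pm\cup(\cK\cap\{\pm\pi\ge n\})$ are then nonempty, compact and disjoint, and they cover $\cK$. This is impossible.

\medskip
\emph{Step 4: conclusion.} For $n\ge1$, let $A_n$ be the set of points of $\cS_0$ whose component in $\cS_n$ crosses $\cS_n$. If $z\in\cS_0\setminus A_n$, its component in $\cS_n$ misses one of the sets $\{\pi=\pm n\}$. By Proposition \ref{Why}, so does an open and closed neighborhood of $z$ in $\cS_n$, and this neighborhood is disjoint from $A_n$. Thus $A_n$ is closed.

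Steps 2 and 3 give, for each $n$, continua $\cK_n\supset\dots\supset\cK_1$ such that $\cK_j$ crosses $\cS_j$. Any point of the nonempty set $\cK_1\cap\cS_0$ lies in $A_1\cap\dots\cap A_n$. Since $\cS_0$ is compact, some point lies in every $A_n$. Take for $\cC$ its component in $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Lemma \ref{bounds} and Proposition \ref{exist}, it remains to prove (3), which contains the multiplicity statement. Let $\cC$ be given by Theorem \ref{branch}. It is closed, being a component of a closed set. Define
\[
\sigma(c,u):=\min_M(u-u_{c_0}).
\]
This function is continuous and $|\sigma-\pi|\le\|u_{c_0}\|_\infty$, so $\sigma(\cC)=\R$. If $(c,u)\in\cC$ and $\sigma(c,u)=0$, then $c\le c_0$ by \eqref{touch}, and hence $c=c_0$. In particular $\cC$ meets $\{c=c_0\}$.

Fix $c>c_0$, and suppose that $\cC$ contains no pair $(c,u)$ with $\sigma(c,u)>0$. Then
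\[
\{(c',u)\in\cC:\ c'>c,\ \sigma>0\}=\{(c',u)\in\cC:\ c'\ge c,\ \sigma\ge0\},
\]
so this set is open and closed in $\cC$. It is nonempty, because $\sigma(\cC)=\R$ while $\sigma$ is bounded on $\cC\cap\{c'\le c\}$ by Lemma \ref{bounds}. It is not all of $\cC$, because it misses the zeros of $\sigma$. This contradicts the connectedness of $\cC$, so $u^+$ exists. The same argument with $-\sigma$ in place of $\sigma$ gives $u^-$.
\end{proof}

The branch also decides solvability when (G2) fails. The following corollary removes the ordering assumption from Perron's method, and it extends the interval property of \cite{WY} to nonconvex Hamiltonians.

\begin{corollary}\label{unordered}
Assume (G1). If \eqref{HJ} has a subsolution $v$ and a supersolution $V$, not necessarily ordered, then it has a solution $u$ with $(c,u)\in\cC$. Consequently, the constants $c$ for which \eqref{HJ} is solvable form a nonempty interval.
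\end{corollary}

\begin{proof}
As above, $\min(u-v)$ vanishes at some $(c',u)\in\cC$, and there $c'\le c$ by \eqref{touch}. Suppose that $c'<c$ for all $(c',u)\in\cC$. Then \eqref{osc} holds on all of $\cC$, so $\max u\to-\infty$ as $\min u\to-\infty$ on $\cC$. Hence $\min(V-u)$ takes both signs on $\cC$, and it vanishes at some $(c',u)$. There \eqref{touch} gives $c\le c'$, a contradiction. Since $\cC$ is connected, it therefore contains a pair with $c'=c$. Taking $v=V$ to be a solution, we see that the admissible constants are exactly the projection of $\cC$ to $\R$.
\end{proof}

\subsection{Many solutions for a strong discount}

We now work under the assumptions of Theorem \ref{many} and fix $0<\alpha\le\beta$. Since $0$ is a regular value of $\lambda$, the sets $D_i$ are finite in number, and their closures are disjoint and cover $\{\lambda\le0\}$. Choose disjoint open sets $U_i\supset\overline{D_i}$ and a number $b>0$ such that
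\[
\Sigma:=M\setminus\bigcup_{i=1}^kU_i\subset\{\lambda\ge2b\}.
\]
Note that $\partial U_i\subset\Sigma$. Using \eqref{pointwise} at a zero of $\lambda$, and the zero function as a subsolution, we find $-e_0\le c_0(\mu)\le\max_xh(x,0)$. Hence every $c\in[c_0(\mu),c_0(\mu)+\beta]$ satisfies
\[
|c|\le C_0:=e_0+\max_x|h(x,0)|+\beta.
\]
To compute degrees we need estimates for the perturbed equations
\begin{equation}\label{pert}
h(x,d_xu)+\mu\lambda(x)u+\chi(x)=c,
\end{equation}
where $|c|\le C_0$, and $\chi\in C(M)$ is nonnegative and vanishes on $\{\lambda\ge0\}$. The constants in the next two lemmas do not depend on $c$, $\chi$ or $\mu$.

\begin{lemma}\label{small}
There are $\mu_1,C_1>0$ such that, for $\mu\ge\mu_1$, every solution $u$ of \eqref{pert} satisfies $\mu|u|\le C_1$ on $\{\lambda\ge b\}$.
\end{lemma}

\begin{proof}
By \eqref{pointwise},
\begin{equation}\label{lu}
\mu\lambda u\le2C_0\quad\text{on }M.
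\end{equation}
This gives the upper bound. The lower bound takes two steps.

\medskip
\emph{Step 1: $u>-1$ on $M$ for large $\mu$.} Put $R=\theta^{-1}(3C_0+1+e_0)$ and $\ell=1/(2R)$. As $0$ is a regular value, there are $a_0,\kappa>0$ and a smooth vector field $X$ with $|X|\le1$ such that $d\lambda(X)\le-\kappa$ on $\{|\lambda|\le a_0\}$. Let $a=\min\{a_0,\kappa\ell/2\}$. Using the flow of $X$, we can join every point of $\{\lambda\le a\}$ to $\{\lambda\le-a\}$ by a path, possibly constant, of length at most $\ell$ along which $\lambda$ does not increase.

Suppose that $\min u=u(x_*)=-m<0$, and put $\lambda_*=\max\{\lambda(x_*),0\}$. If $\lambda_*>0$, then $\chi(x_*)=0$, and the supersolution inequality reads $h(x_*,0)-\mu\lambda_*m\ge c$. So in all cases
\begin{equation}\label{lm}
\mu\lambda_*m\le2C_0.
\end{equation}
If $\lambda(x_*)>a$, this gives $m\le2C_0/(\mu a)$. Otherwise follow the above path from $x_*$, and stop it at the first zero of $u$ if there is one. Along the resulting path we have $-m\le u\le0$ and $\lambda\le\lambda_*$, so $\mu\lambda u\ge-2C_0$ by \eqref{lm}. The path therefore lies in the open set $\{\mu\lambda u>-2C_0-1\}$, in which $u$ is a subsolution of $|d_xu|_x=R$. At its endpoint either $u=0$ or $\lambda\le-a$, so there $u\ge-2C_0/(\mu a)$ by \eqref{lu}. Using (V2), we obtain in both cases
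\[
m\le\frac12+\frac{2C_0}{\mu a}.
\]
Thus $m<1$ for $\mu\ge\mu_1:=5C_0/a$.

\medskip
\emph{Step 2: the lower bound on $\{\lambda\ge b\}$.} Fix a smooth $\xi:M\to[0,1]$ with $\xi=0$ on $\{\lambda\ge b\}$ and $\xi=1$ on $\{\lambda\le b/2\}$. If $u+\xi\ge0$, there is nothing to prove. Otherwise $u+\xi$ has a negative minimum at some point $y$. By Step 1, $\xi(y)<1$. Hence $\lambda(y)>b/2$, $\chi(y)=0$ and $u(y)<0$. The supersolution inequality at $y$ gives
\[
\frac b2\,\mu|u(y)|\le C_0+\max_x|h(x,-d_x\xi)|.
\]
On $\{\lambda\ge b\}$ we have $u=u+\xi\ge u(y)$, and the lemma follows.
\end{proof}

The next lemma shows that a strong discount separates the regions $U_i$. Whatever a solution does inside them, it stays above $v_\mu$ on $\Sigma$.

\begin{lemma}\label{barrier}
There is $\mu_0\ge\mu_1$ such that, for $\mu\ge\mu_0$ and $\alpha\le c-c_0(\mu)\le\beta$, every solution $u$ of \eqref{pert} satisfies $u>v_\mu$ on $\Sigma$.
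\end{lemma}

\begin{proof}
Let $\mu\ge\mu_1$. Lemma \ref{small} applies to both $u$ and $v=v_\mu$. Fix a smooth $\zeta:M\to[0,1]$ with $\zeta=0$ on $\{\lambda\ge2b\}$ and $\zeta=1$ on $\{\lambda\le b\}$, and put $\delta=3C_1/\mu$. Suppose that $u\le v$ at some point of $\Sigma$. Then the maximum of $v-u-\delta\zeta$ over $\{\lambda\ge b\}$ is nonnegative. This function is negative on $\{\lambda=b\}$, so the maximum is attained at a point $x_0$ with $\lambda(x_0)>b$ and $v(x_0)\ge u(x_0)$. Lemma \ref{contact}, applied to $v$ and $u+\delta\zeta$, gives $p$ with
\begin{align*}
h(x_0,p)+\mu\lambda(x_0)v(x_0)&\le c_0(\mu),\\
h(x_0,p-\delta\,d_{x_0}\zeta)+\mu\lambda(x_0)u(x_0)&\ge c.
\end{align*}
The first inequality gives $h(x_0,p)\le C_0+\|\lambda\|_\infty C_1$, so $(x_0,p)$ lies in a compact set independent of $\mu$. Subtracting the two inequalities gives
\[
h(x_0,p-\delta\,d_{x_0}\zeta)-h(x_0,p)\ge\alpha.
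\]
Since $h$ is uniformly continuous on compact sets, this is impossible once $\mu$ is large.
\end{proof}

From now on, fix $\mu$ and $c$ as in Lemma \ref{barrier}, and write
\[
v=v_\mu,\qquad G(x,p,u)=h(x,p)+\mu\lambda(x)u-c,\qquad m_i(u)=\min_{\overline{U_i}}(u-v).
\]

\begin{lemma}\label{signs}
Let $u$ solve \eqref{pert}, with $\chi=0$ on $U_j$. Then $m_j(u)\ne0$. If $m_j(u)<0$, then $u<v$ at some point of $D_j$.
\end{lemma}

\begin{proof}
Suppose that $m_j(u)\le0$. By Lemma \ref{barrier}, this minimum is attained at a point $x_0$ of the open set $U_j$. Lemma \ref{contact} gives $\mu\lambda(x_0)m_j(u)\ge c-c_0(\mu)>0$. Hence $m_j(u)<0$ and $\lambda(x_0)<0$, so $x_0\in D_j$.
\end{proof}

By Lemma \ref{bounds}, there is $B$ such that $\|u\|_\infty<B$ for all subsolutions of $G=0$. For $J\subset[k]:=\{1,\dots,k\}$, define the bounded open set
\[
\Omega_J:=\{u\in C(M):\ \|u\|_\infty<B,\ \ m_j(u)>0\text{ for all }j\in J\}.
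\]
By Lemma \ref{signs}, $\cR_G$ has no fixed point on $\partial\Omega_J$.

\begin{lemma}\label{degree}
The degree $\deg(\Id-\cR_G,\Omega_J)$ equals $0$ if $J\ne[k]$, and $1$ if $J=[k]$.
\end{lemma}

\begin{proof}
Suppose that $i\in[k]\setminus J$. Take a continuous $\chi\ge0$ supported in $D_i$ with $\max\chi=1$, and consider $G+s\chi$ for $s\ge0$. A solution $u$ of $G+s\chi=0$ is a subsolution of $G=0$, so $\|u\|_\infty<B$. By Lemma \ref{signs}, $m_j(u)\ne0$ for $j\in J$. Hence $u\notin\partial\Omega_J$, and $\deg(\Id-\cR_{G+s\chi},\Omega_J)$ does not depend on $s$. Applying \eqref{pointwise} at a point where $\chi=1$ gives $s\le c+e_0+\mu\|\lambda\|_\infty B$. So there is no solution for large $s$, and the degree is $0$.

Now let $J=[k]$. By Lemma \ref{barrier}, every solution of $G=0$ in $\Omega_{[k]}$ lies in the convex open subset
\[
\Omega:=\{u\in C(M):\ v<u<B\text{ on }M\}.
\]
By excision, it suffices to compute the degree on $\Omega$. Put $\eta=\alpha/(\mu\|\lambda\|_\infty)$ and $\psi=v+\eta$. Then $\psi$ is a subsolution of $G=0$, so $\psi\in\Omega$. Consider
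\[
G_s(x,p,u):=\frac{G(x,p,u)+s(u-\psi(x))}{1+s},\qquad s\ge0.
\]
Let $u\in\overline\Omega$ solve $G_s=0$. In the open set $\{u>\psi\}$, $u$ is a subsolution of $G=0$. At any other point, a test function touching $\max\{u,\psi\}$ from above also touches $\psi$ from above. Thus $\max\{u,\psi\}$ is a subsolution of $G=0$, and $u<B$. If $u(x_0)=v(x_0)$ for some $x_0$, Lemma \ref{contact} would give $p$ with
\[
s\eta\le G(x_0,p,v(x_0))\le-\alpha,
\]
which is absurd. Hence $u\in\Omega$, and $\deg(\Id-\cR_{G_s},\Omega)$ does not depend on $s$.

For $w\in\overline\Omega$, the function $u=\cR_{G_s}w$ solves
\[
(1+s)(u-\psi)+\psi-w+G(x,d_xu,w)=0.
\]
Let $N$ be the maximum of $|\psi(x)-r+G(x,p,r)|$ over $x\in M$, $|r|\le B$ and $|p|_x\le\mathrm{Lip}(\psi)$. Then $\psi-N/(1+s)$ is a subsolution of this equation and $\psi+N/(1+s)$ is a supersolution. By comparison, $\|\cR_{G_s}w-\psi\|_\infty\le N/(1+s)$. For large $s$, therefore, $\cR_{G_s}$ maps $\overline\Omega$ into the convex set $\Omega$. The linear homotopy to the constant map $\psi$ shows that the degree is $1$.
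\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
For $I\subset[k]$, put
\[
O_I:=\{u:\ \|u\|_\infty<B,\ \ m_i(u)<0\text{ for }i\in I,\ \ m_j(u)>0\text{ for }j\notin I\}.
\]
These open sets are disjoint, and by Lemma \ref{signs} every fixed point of $\cR_G$ lies in one of them. So $d_I:=\deg(\Id-\cR_G,O_I)$ is defined. For $K\subset[k]$, the sets $O_I$ with $I\subset K$ lie in $\Omega_{[k]\setminus K}$ and contain all the fixed points in it. Additivity and Lemma \ref{degree} give
\[
\sum_{I\subset K}d_I=\begin{cases}1,&K=\emptyset,\\0,&K\ne\emptyset.\end{cases}
\]
By induction on $|I|$, we get $d_I=(-1)^{|I|}\ne0$. Hence each $O_I$ contains a solution $u_I$ of \eqref{HJmu}. By Lemma \ref{signs}, $u_I<v$ somewhere in $D_i$ exactly when $i\in I$.
\end{proof}

\section{Illustrating examples and concluding remarks}

We test the hypotheses of the two theorems on the following family of equations.

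\begin{example}
Let $\theta$ be any increasing homeomorphism of $[0,\infty)$, let $\lambda\in C^2(M)$ change sign with $\min\lambda=-1$, and let $\mu>0$. Consider
\begin{equation}\label{ex}
\theta(|d_xu|_x)+\mu\lambda(x)u=c,\quad x\in M.
\end{equation}
\end{example}

The case $M=\mathbb S^1$, $\theta(r)=r^2$, $\lambda=\sin x$, $\mu=1$ is solved completely in \cite[Section 3]{JYZ}. By \eqref{pointwise}, every subsolution of \eqref{ex} satisfies
\begin{equation}\label{ex-pt}
\mu\lambda u\le c\quad\text{on }M.
\end{equation}
So there is none for $c<0$, while $u=0$ is a solution for $c=0$. Thus $c_0=0$.

\begin{lemma}\label{minpoint}
Let $c>0$, and let a solution $u$ of \eqref{ex} have a negative minimum at $x_*$. Then $\mu\lambda(x_*)u(x_*)=c$, and $x_*$ is a critical point of $\lambda$. In particular, if $\lambda$ has no critical value in $(-1,0)$, then every solution satisfies $u\ge-c/\mu$.
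\end{lemma}

\begin{proof}
The supersolution inequality at $x_*$ gives equality in \eqref{ex-pt}. So the continuous function $\theta^{-1}(c-\mu\lambda u)$, which bounds $|d_xu|_x$, vanishes at $x_*$. By (V2), $u$ is differentiable at $x_*$ with zero differential. Since $\lambda u$ is maximal at $x_*$, we get $u(x_*)\,d_{x_*}\lambda=0$. For the last statement, note that $\lambda(x_*)$ is a negative critical value, so it equals $-1$.
\end{proof}

\subsection{The growth condition is optimal}

Every $M$ carries a smooth sign-changing $\lambda$ with $\min\lambda=-1$ and no critical value in $(-1,0)$. For instance, take $\lambda=(g-\min g)/\eps-1$, where $g$ is a Morse function and $\eps>0$ is small.

\begin{proposition}\label{sharp}
Let $\mu=1$, and let $\lambda$ have no critical value in $(-1,0)$. If $\int_1^\infty\theta(r)r^{-2}dr=\infty$, then \eqref{ex} has at least two solutions for every $c>0$. If the integral converges, then \eqref{ex} has no solution for all sufficiently large $c$.
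\end{proposition}

\begin{proof}
The first statement follows from Theorem \ref{main}. Suppose that the integral converges, and let $u$ be a solution with $c>0$. Fix a closed geodesic ball $\overline{B(y,r)}$, with $r$ less than the injectivity radius, on which $-\frac34\le\lambda\le-\frac14$. By Lemma \ref{minpoint}, $w=u+c$ is nonnegative. In the ball it satisfies, in the viscosity sense,
\[
\theta(|d_xw|_x)=c(1+\lambda)-\lambda w\ge\frac{c+w}4.
\]
Hence
\[
z(x):=\int_0^{w(x)}\frac{ds}{\theta^{-1}((c+s)/4)}
\]
is a supersolution of $|d_xz|_x=1$ there. Moreover
\[
0\le z\le\omega(c):=4\int_{c/4}^\infty\frac{ds}{\theta^{-1}(s)},
\]
and $\omega(c)\to0$ as $c\to\infty$, by \eqref{fubini}. If $\omega(c)<r/4$, then $z+\dist(\cdot,y)^2/(4r)$ attains its minimum over the closed ball at an interior point. The test function has gradient of norm at most $\frac12$ there, which contradicts the supersolution property.
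\end{proof}

\subsection{The number $2^k$ is optimal}

We now take $\theta(r)=r$, so that the equation is
\begin{equation}\label{eik}
|d_xu|_x+\mu\lambda(x)u=c,\quad x\in M.
\end{equation}
The next proof is a variant of the classical comparison argument by multiples of a positive solution, which is used for a viscous equation with sign-changing discount in \cite{BLL}.

\begin{lemma}\label{upper}
Suppose that $Z=\{\lambda=-1\}$ consists of $n$ nondegenerate minimum points of $\lambda$. For any $c,\mu>0$, equation \eqref{eik} has at most $2^n$ solutions with $u\ge-c/\mu$.
\end{lemma}

\begin{proof}
For such a solution, $w=u+c/\mu\ge0$ solves
\[
|d_xw|_x+\mu\lambda w=f,\qquad f:=c(1+\lambda)\ge0.
\]
At a zero of $w$ the supersolution inequality gives $f\le0$, so $\{w=0\}\subset Z$. It suffices to show that $w_1\le w_2$ whenever $w_1$ and $w_2$ are nonnegative solutions with the same zero set $Z_0$. Fix $\tau\in(0,1)$, and for $t>0$ put
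\[
F:=f-\mu\lambda w_1,\qquad q:=\frac1{1+tw_1},\qquad \psi_t:=\tau qw_1.
\]
Then $F\ge0$ by \eqref{ex-pt}, and $\psi_t$ is a Lipschitz subsolution of $|d_x\psi_t|_x=\tau q^2F$.

Let $z\in Z_0$ and $\varrho=\dist(\cdot,z)$. Near $z$, the function $f$ is comparable to $\varrho^2$, and $|d_xw_1|_x\le f+\mu w_1$. Starting from $w_1=O(\varrho)$ and using this inequality twice, we get $w_1=O(\varrho^3)$. So there are small open balls $B_z$ centered at the points $z\in Z_0$, with disjoint closures, such that $\lambda<0$ in $B_z$ and $\tau F<f$ in $B_z\setminus\{z\}$. On the compact set $E=M\setminus\bigcup_{z\in Z_0}B_z$, both $w_1$ and $w_2$ are positive. We claim that
\begin{equation}\label{inside}
\psi_t\le w_2\text{ on }E\quad\Longrightarrow\quad\psi_t\le w_2\text{ on }M.
\end{equation}
Otherwise $\psi_t-w_2$ has a positive maximum at a point of some $B_z\setminus\{z\}$. There Lemma \ref{contact} gives $f\le f-\mu\lambda w_2\le\tau q^2F<f$, a contradiction.

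Since $\psi_t\le1/t$, the continuous function $t\mapsto\min_E(w_2-\psi_t)$ is positive for large $t$. Suppose that it vanishes for some $t>0$. By \eqref{inside}, $\psi_t\le w_2$ on $M$, with equality at some $x_0\in E$. At $x_0$, Lemma \ref{contact} gives
\[
\tau q^2F\ge f-\mu\lambda\psi_t=(1-\tau q)f+\tau qF.
\]
As $0<q(x_0)<1$, this forces $f(x_0)=F(x_0)=0$. But $f(x_0)=0$ means $\lambda(x_0)=-1$, and then $F(x_0)=\mu w_1(x_0)>0$. This contradiction and \eqref{inside} show that $\psi_t\le w_2$ on $M$ for all $t>0$. Let $t\to0$ and then $\tau\to1$.
\end{proof}

\begin{theorem}\label{exact}
Let $0$ be a regular value of $\lambda$, and let $\{\lambda<0\}$ have $k$ components.
\begin{enumerate}[(1)]
\item Suppose that each component contains exactly one critical point of $\lambda$, which is a nondegenerate minimum with value $-1$. An example is $\lambda=\sin kx$ on $\mathbb S^1$. Then, for large $\mu$, equation \eqref{eik} has exactly $2^k$ solutions for every $c>0$.
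\item Suppose that $\lambda$ takes the value $-1$ at exactly one point, which is a nondegenerate minimum. Then, for small $\mu$, equation \eqref{eik} has exactly two solutions for every $c>0$, whatever the value of $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $u$ by $u/c$, we may assume that $c=1$.

(1) Theorem \ref{many}, with $\alpha=\beta=1$, gives at least $2^k$ solutions. Lemmas \ref{minpoint} and \ref{upper} give at most $2^k$.

(2) By Theorem \ref{main} and Lemma \ref{upper}, it suffices to show that every solution satisfies $u\ge-1/\mu$. Suppose that $\min u=u(x_*)=-m<0$. By Lemma \ref{minpoint}, $\lambda(x_*)m=-1/\mu$, so $1\le\mu m$. In $\{u<0\}$ we therefore have $|d_xu|_x\le\mu m(1+\|\lambda\|_\infty)$. At the minimum point $z$ of $\lambda$, \eqref{ex-pt} gives $u(z)\ge-1/\mu=\lambda(x_*)m$. Apply (V2) to a minimizing geodesic from $x_*$ to $z$, stopped at the first zero of $u$ if there is one. After division by $m$, this gives
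\[
\lambda(x_*)\le-1+\mu(1+\|\lambda\|_\infty)\diam M.
\]
Now $\lambda(x_*)$ is a critical value, and $-1$ is isolated among the critical values by nondegeneracy. So for small $\mu$ we have $\lambda(x_*)=-1$, that is, $m=1/\mu$.
\end{proof}

We close with a part of the convex theory that does not carry over.

\begin{remark}\label{infsup}
For convex $h$, it is shown in \cite{JYZ,NW} that the critical value of \eqref{model} equals
\[
c(H):=\inf_{u\in C^\infty(M)}\max_{x\in M}H(x,d_xu,u).
\]
Under (A1)-(A2) we always have $c_0\le c(H)$, but the inequality can be strict. On $\mathbb S^1=\R/2\pi\mathbb Z$, let $v(x)=2|\sin(x/2)|$, and let $\Gamma\subset\mathbb S^1\times\R$ be the closure of the graph of $v'$. Take a sign-changing $\lambda$ that vanishes on $[-1,1]$, and put
\[
h(x,p)=\dist\big((x,p),\Gamma\big)-\lambda(x)v(x).
\]
Then (A1) holds with $\theta(r)=r$. The function $v$ solves (HJ$_0$) classically away from $0$, and no test function touches it from above at $0$. So $c_0\le0$.

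Suppose that a smooth $u$ satisfies $H(x,u',u)<\frac12$ everywhere. For $|x|\le1$, the point $(x,u'(x))$ is then within $\frac12$ of some $(\bar x,\bar p)\in\Gamma$, where $|\bar x|<\frac32$ and $|\bar p|\ge\cos\frac34>\frac12$. So $u'(x)$ is nonzero and has the sign of $\bar p$. Thus $u'(-1)<0<u'(1)$, although $u'$ has no zero in $[-1,1]$. This is impossible, and hence $c(H)\ge\frac12$.
\end{remark}

\end{document}
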